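\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\begin{document}

\title{Obstructions to rotation of regular black holes in general relativity\\ coupled to nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generic regular black holes of Fan and Wang, which include the Bardeen, Hayward and Maxwellian spacetimes, have no rotating counterparts with a regular center in the theories that define them. For any Lagrangian $\mathscr L(\mathcal F)$ with bounded derivative, we prove that an axisymmetric solution with a regular interior has zero angular momentum if its electromagnetic field is singular only on the axis. The proof assumes neither a metric ansatz, nor slow rotation, nor stationarity. If the exterior is stationary and $\mathscr L_{\mathcal F}>0$ there, it is static. When singular rings are admitted, we obtain an exact formula for the angular momentum and a lower bound on their size. We then find a second obstruction, which does not depend on the core. For every sufficiently massive black hole of the family, the perturbation linear in the spin diverges at or before the Cauchy horizon. For the Bardeen, Hayward and Maxwellian black holes this happens at all nonextremal masses, except possibly a discrete set.
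\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

The curvature singularity of a static black hole can be removed by coupling general relativity to nonlinear electrodynamics. The Bardeen spacetime~\cite{Bardeen} is the field of a nonlinear magnetic monopole~\cite{ABG}, and such monopoles exist for a wide class of Lagrangians~\cite{Bronnikov}. Fan and Wang~\cite{FW} collected the Bardeen and Hayward~\cite{Hayward} spacetimes, and a new Maxwellian one, into a generic family.

Rotating versions of these spacetimes are usually generated by the Newman-Janis algorithm~\cite{BM,Azreg}. Toshmatov, Stuchl\'{\i}k and Ahmedov~\cite{TSA} did this for the whole family and proposed the result as a solution of the coupled theory. Rodrigues and Junior~\cite{RJ} pointed out that it does not satisfy all the field equations. The reply~\cite{Note} argued that the error is small and suggested that exact solutions might be found numerically. Kubiz\v{n}\'ak, Tahamtan and Sv\'{\i}tek~\cite{KTS} derived the equations of slow rotation and proved that the algorithm fails at first order in the spin for every Lagrangian $\mathscr L(\mathcal F)$ other than Maxwell's; see~\cite{Tahamtan} for higher dimensions.

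These results exclude one form of the metric. Rotating black holes of other forms have been found numerically in Born-Infeld theory~\cite{BI} and perturbatively in ModMax theory~\cite{ModMax}, and there are exact singular solutions for special Lagrangians~\cite{AB,GBLM}. The known restrictions on regular black holes concern spherical solutions and their stability~\cite{Bronnikov,BJS,DT,RT}. To our knowledge it has remained open whether the theories considered in~\cite{TSA} have rotating regular black holes of any form.

Here we give a negative answer in two complementary settings. The first is nonperturbative: a regular interior whose field is singular only on the axis, for instance at a central monopole, forces the angular momentum to vanish. The second allows an arbitrary core, such as the disk and ring considered in~\cite{DG}, and concerns slow rotation. There the regularity is lost between the event horizon and the core.

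The idea of excluding spinning solitons by writing the angular momentum as a surface integral is due to van der Bij and Radu~\cite{BR} and to Volkov and W\"ohnert~\cite{VW}, who treated smooth non-Abelian fields. Komar charges of nonlinear electrodynamics were recently applied to the mass of regular black holes~\cite{BO}. The difficulty in our case is that the field of a regular black hole is itself singular, so that the inner boundary term is a product of a small factor and an uncontrolled one. We handle it by a truncation of the kind used for renormalized solutions of differential equations~\cite{DL}.

The plan is the following. In Sec.~\ref{sec-am} we derive the identities obeyed by axisymmetric solutions. Regular interiors are studied in Sec.~\ref{sec-reg} and slow rotation in Sec.~\ref{sec-slow}. Section~\ref{sec-conc} summarizes the results and their limits. We work in geometric units with signature $(-,+,+,+)$. Latin indices are spacetime indices.

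\section{Angular momentum in nonlinear electrodynamics}\label{sec-am}

\subsection{Field equations and static solutions}

We take the action $\frac1{16\pi}\int(R-\mathscr L)\sqrt{-g}\,d^4x$, where $\mathscr L=\mathscr L(\mathcal F)$ and $\mathcal F=F_{ij}F^{ij}$. With $\lambda=\mathscr L_{\mathcal F}$ and $G=\lambda\,{*F}$, the field equations give
\begin{align}
&dF=0,\qquad dG=0,\label{maxwell}\\
&S_{ij}=2\lambda\left(F_{ik}F_j{}^k-\tfrac14g_{ij}\mathcal F\right),\label{einstein}
\end{align}
where $S_{ij}$ is the trace-free Ricci tensor.

The generic theories of~\cite{FW,TSA} have
\begin{align}
\mathscr L&=\frac{4\mu}{\alpha}\frac{s^{\nu+3}}{(1+s^\nu)^{\mu/\nu+1}},\qquad s=(\alpha\mathcal F)^{1/4},\label{lag}\\
\lambda&=\frac{\mu s^{\nu-1}\left[\nu+3-(\mu-3)s^\nu\right]}{(1+s^\nu)^{\mu/\nu+2}}.\label{lam}
\end{align}
We assume $\mu\geq3$ and $\nu\geq1$. Then $\lambda$ is bounded. For $\mathcal F<0$ any extension with bounded $\lambda$ may be used. In ingoing coordinates the regular solutions are
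\begin{align}
&ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\nonumber\\
&F=Q\sin\theta\,d\theta\wedge d\phi,\label{static}\\
&f=1-\frac{2Mm}{r},\qquad m=\frac{r^\mu}{(r^\nu+q^\nu)^{\mu/\nu}},\nonumber
\end{align}
with $M=q^3/\alpha$ and $Q=q^2/\sqrt{2\alpha}$. For $\mu=3$, the values $\nu=1,2,3$ give the Maxwellian, Bardeen and Hayward spacetimes.

\subsection{Axisymmetric solutions}

Let $\eta=\partial_\phi$ be an axial Killing vector that preserves $F$, and let $X=\langle\eta,\eta\rangle$, which is positive off the axis. We identify vectors with one-forms and define
\begin{equation}
B=i_\eta F,\quad E=i_\eta{*F},\quad D=\lambda E,\quad \tau=i_\eta{*d\eta}.
\end{equation}
These forms are invariant, annihilate $\eta$, and vanish on the axis. By~(\ref{maxwell}), $B$ and $D=i_\eta G$ are closed, and we write $D=d\Psi$.

The following identities extend those of Einstein-Maxwell theory~\cite{Heusler}. Our convention is $a\wedge*b=\langle a,b\rangle\,\mathrm{vol}$. For a $p$-form $b$ it gives $i_\eta{*b}=*(b\wedge\eta)$ and $*i_\eta b=(-1)^{p-1}\eta\wedge*b$.

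A Killing vector obeys $d{*d\eta}=2{*R(\eta)}$, where $R(\eta)_i=R_{ij}\eta^j$. By~(\ref{einstein}), $R(\eta)$ equals $-2\lambda\,i_BF$ plus a multiple of $\eta$. Hence $d\tau=-2i_\eta{*R(\eta)}=-4\lambda\,i_\eta(B\wedge*F)$, that is,
\begin{equation}\label{twist}
d\tau=4B\wedge D .
\end{equation}
Next, $*E=\eta\wedge F$, $*\tau=\eta\wedge d\eta$, and $d(\eta/X)=X^{-2}i_\eta{*\tau}$. Taking the exterior derivatives of $(\eta/X)\wedge F$ and $(\eta/X)\wedge d(\eta/X)$, we find
\begin{equation}\label{div}
\operatorname{div}\frac{E}{X}=-\frac{\langle B,\tau\rangle}{X^2},\qquad
\operatorname{div}\frac{\tau}{X^2}=0 .
\end{equation}

By~(\ref{twist}) the form $\tau+4\Psi B$ is closed. Consider an axisymmetric sphere with a meridian $\ell$ running from the north to the south pole, and normalize $\Psi$ to take opposite values at the two poles. The quantity
\begin{equation}\label{J}
J=\frac1{16\pi}\oint\left(*d\eta+4\Psi F\right)=-\frac18\int_\ell\left(\tau+4\Psi B\right)
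\end{equation}
does not change when the sphere is moved, in space or in time, through a region where the solution is smooth. The first term is the Komar integral. The second tends to zero at infinity when $F$ and $G$ are Coulomb fields up to $o(r^{-2})$. Thus $J$ is the angular momentum of the spacetime. The magnetic and electric charges are $-\frac12\int_\ell B$ and $-\frac12\int_\ell D$.

\section{Spacetimes with a regular interior}\label{sec-reg}

\subsection{Regularity conditions}

Suppose that the sphere in~(\ref{J}) bounds a hypersurface $\Sigma$, which need not be spacelike and may cross any number of horizons. We call $\Sigma$ a \emph{regular interior} if it is the ball $t=0$, $x^2+y^2+z^2\leq1$ of a chart in which $\eta=x\partial_y-y\partial_x$, and the following conditions hold.
\begin{enumerate}
\item[(a)] The fields $g$, $F$, $G$ are smooth and solve the field equations near every point of $\Sigma\setminus K$. The singular set $K$ lies in the interior of $\Sigma$. It consists of an arbitrary compact subset of the axis and of $N\geq0$ orbits of $\eta$ off the axis, called rings.
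\item[(b)] The components $g_{ij}$ and $g^{ij}$ are bounded, and $\partial_kg_{ij}\in L^2(\Sigma)$.
\item[(c)] $S_{ij}\in L^1(\Sigma)$, and $S_{ij}\in L^p$ near each ring for some $p>1$.
\end{enumerate}
Conditions (b) and (c) allow unbounded curvature. No condition is placed on $F$ at $K$. The static solutions~(\ref{static}) satisfy (a)--(c) in Cartesian Kerr-Schild coordinates, with $K$ a single point.

Let $|\cdot|$ be the Euclidean norm of components in the chart, and let $C$, $c$ denote positive constants. By (b), each point has an orthonormal frame that is uniformly bounded together with its dual frame. In this frame $S_{00}=\lambda(\mathbf E^2+\mathbf B^2)$, where $\mathbf E$ and $\mathbf B$ are the usual field vectors. Therefore
\begin{equation}\label{energy}
|\lambda||F|^2\leq C|S| .
\end{equation}
If $|\lambda|\leq\Lambda$, this gives $|G|^2\leq C\Lambda|S|$, so that
\begin{equation}\label{GL2}
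G\in L^2(\Sigma),\qquad G\in L^{2p}\ \text{near the rings}.
\end{equation}
This is the only use we make of the bound on $\lambda$.

\subsection{Angular momentum of the interior}

We work on the half disk $\phi=0$ of $\Sigma$, with coordinates $\rho=\sqrt{x^2+y^2}$ and $z$. Each ring meets it in one point. Since $|\eta|=\rho$, we have $|D|\leq C\rho|G|$, $|\tau|\leq C\rho|d\eta|$ and $|B\wedge D|\leq C\rho^2|\lambda||F|^2$. The volume element is $2\pi\rho\,d\rho\,dz$, so (b), (c), (\ref{energy}) and (\ref{GL2}) imply
\begin{equation}\label{finite}
\int\left(|D|^2+|\tau|^2+|B\wedge D|\right)\frac{d\rho\,dz}{\rho}<\infty .
\end{equation}

Let $c_\epsilon$ be the union of the chord $\rho=\epsilon$ and the circles of radius $\epsilon$ about the ring points. The Cauchy-Schwarz inequality gives, with $dl$ the coordinate length,
\begin{equation}
\left[\int_{c_\epsilon}(|D|+|\tau|)\,dl\right]^2\leq C\epsilon\int_{c_\epsilon}\frac{|D|^2+|\tau|^2}{\rho}\,dl .
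\end{equation}
The last integral is an integrable function of $\epsilon$ by~(\ref{finite}), whereas $1/\epsilon$ is not. Hence there is a sequence $\epsilon_n\to0$ for which
\begin{equation}\label{small}
\int_{c_{\epsilon_n}}(|D|+|\tau|)\,dl\to0 .
\end{equation}

Because $D$ is closed, (\ref{small}) shows that its periods around the rings vanish and that $\int_\ell D=0$. So the electric charge is zero, $\Psi$ is single valued for $\rho>0$, and $\Psi=0$ at both poles. The ends of the chords approach the poles, and (\ref{small}) then gives $\Psi\to0$ uniformly on the chords. Near a ring point $d\Psi\in L^{2p}$ with $2p>2$, so $\Psi$ extends continuously to it by Morrey's inequality~\cite{EG}.

We denote the value of $\Psi$ at the $k$th ring by $\Psi_k$. Up to sign, $2\pi\Psi_k$ is the electric flux through the ring. The magnetic charge of the ring is $P_k=-\frac12\oint_kB$, with the circle traversed in the same sense as $\ell$.

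We cannot yet discard the integral of $\Psi B$ along the chords, since we have no bound on $B$. Instead we truncate $\Psi$. Let $V=\{0,\Psi_1,\dots,\Psi_N\}$. For $h>0$ choose a smooth function $H_h$ with $H_h(0)=0$ and $0\leq H_h'\leq1$, such that $H_h'=0$ within distance $h$ of $V$ and $H_h'=1$ beyond distance $2h$. By~(\ref{twist}),
\begin{equation}\label{trunc}
d\left[\tau+4H_h(\Psi)B\right]=4\left[1-H_h'(\Psi)\right]B\wedge D .
\end{equation}
For fixed $h$ and large $n$, the function $H_h(\Psi)$ is exactly zero on the chord and exactly $H_h(\Psi_k)$ on the $k$th circle. We integrate~(\ref{trunc}) over the region between $c_{\epsilon_n}$ and $\ell$ and let $n\to\infty$. Using (\ref{finite}) and (\ref{small}), we obtain
\begin{multline}\label{stokes}
-\frac18\int_\ell\left[\tau+4H_h(\Psi)B\right]-\sum_kP_kH_h(\Psi_k)\\
=-\frac12\int\left[1-H_h'(\Psi)\right]B\wedge D .
\end{multline}
Now let $h\to0$. Then $H_h$ tends uniformly to the identity. By dominated convergence, the integral on the right tends to that of $B\wedge d\Psi$ over the set where $\Psi\in V$. This vanishes, because the gradient of a smooth function is zero almost everywhere on each of its level sets~\cite{EG}. We have proved the following.

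\medskip\noindent\textbf{Theorem 1.} \emph{If $\mathscr L_{\mathcal F}$ is bounded, an axisymmetric solution with a regular interior has zero electric charge and}
\begin{equation}\label{main}
J=\sum_{k=1}^NP_k\Psi_k .
\end{equation}
\emph{In particular, $J=0$ if the field is singular only on the axis.}
\medskip

The theorem covers all the theories~(\ref{lag}), for black holes and no-horizon spacetimes alike. The metric of~\cite{TSA} has angular momentum $aM$, where $a$ is its spin parameter. For $a\neq0$ it therefore cannot be corrected, by any change that preserves its asymptotics, into an axisymmetric solution with a regular center and Coulomb fields at infinity.

The proof applies in three further cases.

(i) For an arbitrary $\mathscr L(\mathcal F)$, suppose that near $K$ the tensor $S_{ij}$ is bounded and $|F|\geq c$, as at a monopole. Then (\ref{energy}) shows that $G$ is bounded, so (\ref{GL2}) holds.

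(ii) For Lagrangians of both invariants, $G$ acquires a term proportional to $F$, which drops out of $B\wedge D$. The theorem holds if (\ref{GL2}) is assumed.

(iii) The duality $(F,G,\lambda)\to(G,-F,1/\lambda)$ preserves (\ref{maxwell}) and (\ref{einstein}), and maps the magnetic solutions to the electric ones~\cite{Bronnikov}. All our results carry over to the dual electric theories, with the two charges exchanged.

\subsection{Size of ring sources}

Let $\Sigma$ be spacelike with unit normal $n$, and suppose that $|S_{ij}n^in^j|\leq S_*$. The electric flux density then obeys $|\lambda\mathbf E|\leq\sqrt{\Lambda S_*}$. If the $k$th ring bounds a disk of revolution of area $\mathcal A_k$ in $\Sigma$, Eq.~(\ref{main}) gives
\begin{equation}\label{size}
|J|\leq\frac{\sqrt{\Lambda S_*}}{2\pi}\sum_k|P_k|\,\mathcal A_k .
\end{equation}
At bounded curvature and ring charge, a given angular momentum thus requires rings of a minimal size.

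\subsection{Staticity of the exterior}

Vanishing of $J$ alone would still allow the horizon and the field to rotate in opposite directions. We exclude this by an argument in the spirit of the staticity theorem of Sudarsky and Wald~\cite{SW}.

Assume that the exterior, with slices diffeomorphic to $\mathbb R^3$ minus a ball, has a stationary Killing vector $\xi$ that commutes with $\eta$ and preserves $F$. We make the usual assumptions. The exterior is circular, $\xi$ and $\eta$ span timelike planes off the axis, and the inner boundary is a Killing horizon generated by $\xi+\Omega_H\eta$. The spacetime is asymptotically flat, with $F,G=O(r^{-2})$, $\tau=O(\rho^3r^{-4})$ and $\langle\xi,\eta\rangle/X\to0$, as for the Kerr-Newman solution. Finally, let $\lambda>0$ on and outside the horizon.

The functions $i_\xi B$ and $i_\xi D$ are constant and vanish on the axis, and $i_\xi\tau=0$ by circularity. Hence $E$ and $\tau$ are orthogonal to $\xi$ and $\eta$, so they are spacelike or zero. Write $\tau+4\Psi B=d\zeta$. If $J$ and the electric charge vanish, we can take $\zeta=\Psi=0$ on both halves of the axis. From~(\ref{div}),
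\begin{equation}\label{positive}
\operatorname{div}\left(\frac{\zeta\tau}{X^2}+\frac{4\Psi E}{X}\right)=\frac{\langle\tau,\tau\rangle}{X^2}+\frac{4\lambda\langle E,E\rangle}{X}.
\end{equation}
The vector in parentheses is stationary and tangent to the horizon. It is bounded at the axis, where $\tau=O(\rho^3)$ and $\Psi=O(\rho^2)$. It is $O(r^{-3})$ at infinity, where $\Psi=O(\rho^2r^{-2})$ and $\zeta=O(\rho^4r^{-4})$.

The integral of~(\ref{positive}) over the exterior, per unit Killing time, is therefore zero, and $\tau=E=0$. It follows that $d(\eta/X)=0$, so $\langle\xi,\eta\rangle/X$ is constant and hence zero. Moreover, $F=(\eta/X)\wedge B$, so $i_\xi F=0$.

\medskip\noindent\textbf{Corollary.} \emph{Under these assumptions and those of Theorem~1 with $N=0$, the exterior is static and purely magnetic, and $\Omega_H=0$.}

\section{Slow rotation of the generic regular black holes}\label{sec-slow}

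Theorem~1 leaves open the possibility that rotation spreads the monopole into a ring or a disk. We now study the region outside the core, making no assumption about the core itself.

We set $q=1$ and write $\beta$ for the ratio $M/q$. Then $2Q^2=\beta$. In a fixed theory $M=\beta^{3/2}\sqrt\alpha$, so large $\beta$ means large mass. The function $n(r)=m/r$ has a single maximum, at $r^\nu=\mu-1$. Hence $f=1-2\beta n$ has two simple zeros $r_-<r_+$ when
\begin{equation}
\beta>\beta_e=\tfrac12\mu^{\mu/\nu}(\mu-1)^{-(\mu-1)/\nu}.
\end{equation}

By a \emph{rotating deformation} we mean a smooth family $(g_\varepsilon,F_\varepsilon)$ of solutions on a neighborhood of the region $r\geq r_-$, invariant under $\partial_v$ and $\partial_\phi$, which equals~(\ref{static}) at $\varepsilon=0$ and has $\dot J\neq0$ and $\dot G=O(r^{-2})$ at infinity. The dot denotes $d/d\varepsilon$ at $\varepsilon=0$. The mass and the charges may vary, and no gauge is imposed.

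\subsection{Radial equation}

On the background $E=\tau=\Psi=0$ and $B=-Q\sin\theta\,d\theta$. The linearization of (\ref{J}) and (\ref{div}) therefore involves only $\dot E$, $\dot\tau$ and $\dot\Psi$, with $d\dot\Psi=\lambda\dot E$. The function $\dot\Psi$ is bounded at infinity. It is independent of $v$, since $i_{\partial_v}D$ is constant and vanishes on the axis. Define
\begin{equation}\label{ydef}
y(r)=\frac{Q}{2\dot J}\int_0^\pi\dot\Psi\sin\theta\,d\theta
=\frac{Q\lambda}{2\dot J}\int_0^\pi\dot E_\theta\cos\theta\,d\theta .
\end{equation}
The second form follows by integration by parts, because $\dot\Psi$ has opposite values at the poles. Equation~(\ref{J}) becomes $\int_0^\pi\dot\tau_\theta\,d\theta=-8\dot J(1-y)$. The first of Eqs.~(\ref{div}) becomes
\begin{equation}
\frac{\partial_r(f\dot E_r)}{r^2\sin^2\theta}+\frac{\partial_\theta(\dot E_\theta/\sin\theta)}{r^4\sin\theta}=\frac{Q\dot\tau_\theta}{r^6\sin^3\theta}.
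\end{equation}
Multiplying by $r^2\sin^3\theta$ and integrating over $\theta$, we get
\begin{equation}\label{master}
\left(\frac{fy'}{\lambda}\right)'-\frac{2y}{\lambda r^2}=\frac{2\beta(y-1)}{r^4}.
\end{equation}
This is a second-order, gauge-invariant form of the slow-rotation equations of~\cite{KTS}. For a rotating deformation $y$ must be smooth on $r\geq r_-$ and bounded at infinity. By~(\ref{ydef}), it must also vanish wherever $\lambda$ does.

We introduce the functions
\begin{align}
U&=m-\frac{rm'}{3}=\frac{r^\mu(3r^\nu+3-\mu)}{3(1+r^\nu)^{\mu/\nu+1}},\nonumber\\
\gamma&=\frac{U}{rU'}=\frac{(1+r^\nu)(3r^\nu+3-\mu)}{\mu\left[(\nu+3)r^\nu+3-\mu\right]},\label{fun}\\
\sigma&=rU'+U-1,\nonumber
\end{align}
which do not depend on $\beta$. They satisfy $\lambda=3r^2U'$, $|\sigma|\leq C/(1+r^\nu)$ and
\begin{equation}\label{fid}
\left(f/r^2\right)'=-2/r^3+6\beta U/r^4 .
\end{equation}
To first order in $a$, the Komar integral of the metric of~\cite{TSA} is $aMU(r)$, which corresponds to $y=1-U$. We therefore put $y=1-U-\delta$. By~(\ref{fid}), Eq.~(\ref{master}) takes the form
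\begin{equation}\label{delta}
\left(\frac{f\delta'}{r^2U'}\right)'=\frac{2\left[(1+3\beta U')\delta+\sigma\right]}{r^4U'} .
\end{equation}
With $Y=f(U\delta'-\delta U')/(2r^2U')$, Eqs.~(\ref{fid}) and (\ref{delta}) give the system
\begin{equation}\label{system}
Y'=\frac{\delta+\gamma(\delta+\sigma)}{r^3},\qquad
\left(\frac{\delta}{U}\right)'=\frac{2rY}{f\gamma U}.
\end{equation}
In Maxwell theory $\sigma=0$, and $\delta=0$ is the Kerr-Newman solution, which is regular at both horizons. In our case $\sigma\not\equiv0$.

\subsection{Outside the event horizon}

For $r\geq r_+$ we have $U'>0$. At large $r$, in the variable $u=\ln r$, Eq.~(\ref{delta}) reads
\begin{equation}
\delta_{uu}+(\nu-2)\delta_u-2\delta=O(r^{-1})(|\delta|+|\delta_u|)+O(r^{-\nu}).
\end{equation}
The characteristic roots of the left side have opposite signs. By the standard contraction argument~\cite{CL}, the bounded solutions form an affine line, tend to zero, and depend analytically on $\beta$. The point $r_+$ is a regular singular point with exponents $0,0$. The solutions that are smooth there form a second affine line, also analytic in $\beta$, and they continue uniquely through the horizon.

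Let $\delta$ belong to both lines. At a positive maximum on $[r_+,\infty)$ the left side of~(\ref{delta}) is nonpositive. This includes a maximum at $r_+$, where $f=0$, $f'>0$ and $\delta'\leq0$. Hence $(1+3\beta U')\delta\leq-\sigma$ there. Treating a negative minimum in the same way, we find
\begin{equation}\label{ext}
\sup_{r\geq r_+}|\delta|\leq\sup_{r\geq r_+}|\sigma|\leq\frac{C}{1+r_+^\nu}.
\end{equation}
The same argument shows that the homogeneous problem has only the zero solution. The two lines are therefore not parallel and meet in exactly one solution $\delta$, which is analytic in $\beta$. No freedom remains for imposing regularity inside the black hole.

\subsection{Between the horizons}

From now on $\beta$ is large, and constants depend only on $\mu$ and $\nu$. We have $\beta\leq r_+\leq2\beta$, and for $\mu=3$ also $2\beta r_-^2\to1$. Put $r_*=2r_-$ if $\mu=3$, and $r_*=\mu^{1/\nu}$ if $\mu>3$. On $[r_*,r_+]$ the function $U$ is positive and increasing, $c\leq\gamma/(1+r^\nu)\leq C$, and
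\begin{equation}\label{flow}
|f|\geq\frac{c\beta r^2}{1+r^3}\left(1-\frac r{r_+}\right).
\end{equation}

To check~(\ref{flow}), write $|f|=2\beta n(r)[1-n(r_+)/n(r)]$ and note that $n\geq cr^2/(1+r^3)$ on this interval. For $r^\nu\geq2\mu-1$ we have $rn'/n\leq-1/2$, so $n(r_+)/n(r)\leq(r/r_+)^{1/2}$. On the rest of the interval $n$ is smallest at an endpoint, and $n(r_+)/n(r)\leq1/2$ for large $\beta$. For $\mu=3$ this uses $n(r_+)=n(r_-)$ and $n(2r_-)/n(r_-)\to4$.

Let $A(r)$ be the maximum of $(1+s^\nu)|\delta(s)|$ over $r\leq s\leq r_+$. Since $Y(r_+)=0$, the first of Eqs.~(\ref{system}) gives
\begin{equation}\label{Ybound}
|Y(r)|\leq C\,\frac{1+A(r)}{r^2}\left(1-\frac r{r_+}\right).
\end{equation}
The second, with (\ref{flow}) and the monotonicity of $U$, gives
\begin{equation}\label{dbound}
|\delta(r)|\leq|\delta(r_+)|+\frac C\beta\int_r^{r_+}\frac{[1+A(s)](1+s^{-3})}{1+s^\nu}\,ds .
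\end{equation}
Multiplying by $1+r^\nu$ and using~(\ref{ext}), we obtain
\begin{equation}
A(r)\leq C+\frac C\beta\int_r^{r_+}[1+A(s)](1+s^{-3})\,ds .
\end{equation}
The integral of $(1+s^{-3})/\beta$ over $[r_*,r_+]$ is bounded uniformly in $\beta$, so Gronwall's inequality gives $A\leq C$. Returning to (\ref{Ybound}) and (\ref{dbound}) and using $\nu\geq1$, we arrive at
\begin{equation}\label{apriori}
|\delta|\leq\frac{C}{\beta}\left(\ln\beta+\frac1{r^2}\right),\qquad |Y|\leq\frac C{r^2}
\end{equation}
on $[r_*,r_+]$.

\subsection{Cauchy horizon for $\mu=3$}

For $\mu=3$ we have $U'>0$ for all $r>0$, and the next singular point of~(\ref{delta}) is $r_-$. Its exponents are $0,0$, so
\begin{equation}
y=\kappa(\beta)\ln(r-r_-)+O(1).
\end{equation}
The Frobenius solutions at $r_-$ depend analytically on $\beta$. Hence $\kappa$ is real analytic on $(\beta_e,\infty)$. A rotating deformation requires $\kappa=0$, and we now compute the limit of $\kappa$ as $\beta\to\infty$.

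Put $x=r/r_-$ and $\hat Y=r_-^2Y$. Locally uniformly in $x>0$, and with derivatives,
\begin{align}
&f\to1-x^2,\qquad U/r_-^{\nu+3}\to x^{\nu+3},\nonumber\\
&\gamma\to1/(\nu+3),\qquad\sigma\to-1 .
\end{align}
By~(\ref{apriori}), $\delta$ and $\hat Y$ are bounded at $x=2$. Every sequence $\beta\to\infty$ therefore has a subsequence along which $y$ converges, with derivatives, on compact subsets of $x>1$. Since $\beta r_-^{\nu+2}\to0$, the right side of~(\ref{master}) drops out, and the limit solves
\begin{equation}\label{limit}
\frac{d}{dx}\left(\frac{1-x^2}{x^{\nu+4}}\frac{dy}{dx}\right)=\frac{2y}{x^{\nu+6}} .
\end{equation}
By~(\ref{apriori}) it also obeys $|y-1|\leq C/x^2$ for $x\geq2$.

Equation~(\ref{limit}) is hypergeometric in $x^{-2}$, and its solutions behave as $1$ and $x^{\nu+3}$ at infinity. The limit is thus unique:
\begin{align}
y&={}_2F_1(a_+,a_-;a_++a_-;x^{-2}),\nonumber\\
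a_\pm&=\tfrac14\left[\nu+5\pm\sqrt{(\nu+5)^2+8}\right].
\end{align}
As $x\to1$ it behaves as $\kappa_\infty\ln(x-1)$, with derivative asymptotic to $\kappa_\infty/(x-1)$~\cite{DLMF}, where
\begin{equation}\label{kappa}
\kappa_\infty=-\frac{\Gamma\left((\nu+5)/2\right)}{\Gamma(a_+)\Gamma(a_-)} .
\end{equation}
This is positive, because $a_+>0$ and $-1<a_-<0$.

It remains to justify taking the limit at $x=1$ itself. On $(1,2]$ we have $|f|\geq c(x-1)$, uniformly in $\beta$. Let $Z(x)$ be the maximum of $|\hat Y|$ on $[x,2]$. The system~(\ref{system}) gives
\begin{equation}
|\delta|\leq C+CZ|\ln(x-1)|,\qquad|d\hat Y/dx|\leq C(1+|\delta|).
\end{equation}
The logarithm is integrable, so Gronwall's inequality bounds $Z$ uniformly. Then $|d\hat Y/dx|\leq C(1+|\ln(x-1)|)$, and $\hat Y(1)$ converges to its value for the limiting solution. From the definition of $Y$,
\begin{equation}
\hat Y(1)=-\tfrac12\,r_-f'(r_-)\,\gamma(r_-)\,\kappa(\beta),
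\end{equation}
and for the limiting solution $\hat Y(1)=\kappa_\infty/(\nu+3)$. Since $r_-f'(r_-)\to-2$, we conclude that $\kappa(\beta)\to\kappa_\infty>0$. Being analytic, $\kappa$ has only isolated zeros, and it has none at large $\beta$.

\subsection{Trapped region for $\mu>3$}

For $\mu>3$ the functions $U'$ and $\lambda$ have a simple zero at $r_0$, where $r_0^\nu=(\mu-3)/(\nu+3)$. For large $\beta$ we have $r_-<r_0<r_*<r_+$, so a rotating deformation requires $y(r_0)=0$.

By~(\ref{apriori}), $\delta(r_*)$ and $\delta'(r_*)$ tend to zero as $\beta\to\infty$. On $(r_0,r_*]$ we have $c\leq|f|/\beta\leq C$. With $w=f\delta'/(\beta r^2U')$, Eq.~(\ref{delta}) gives
\begin{equation}
|\delta'|\leq C(r-r_0)|w|,\quad
w'=\frac2{r^4}\left(3\delta+\frac{\delta+\sigma}{\beta U'}\right).
\end{equation}
Let $W(r)$ be the maximum of $|\delta|$ on $[r,r_*]$. Integrating the second relation,
\begin{equation}
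|w|\leq|w(r_*)|+C(W+1/\beta)\left(1+|\ln(r-r_0)|\right).
\end{equation}
Hence $|\delta'|\leq C(|w(r_*)|+W+1/\beta)$, and Gronwall's inequality shows that $\delta\to0$ uniformly on $(r_0,r_*]$. Therefore $y(r_0)\to1-U(r_0)$. This exceeds $1$, because $U(r_0)<0$ by~(\ref{fun}), and the condition $y(r_0)=0$ fails. Together with the preceding subsection, this proves our second result.

\medskip\noindent\textbf{Theorem 2.} \emph{For each $\mu\geq3$ and $\nu\geq1$ there is a number $\beta_*$ such that the regular black hole~(\ref{static}) has no rotating deformation when $M/q>\beta_*$. For $\mu=3$ it has none for any $M/q>\beta_e$, except possibly for a set of values with no accumulation point in $(\beta_e,\infty)$.}
\medskip

The divergence is not a coordinate effect. The invariant $F_{ij}{*F}^{ij}$ is a constant multiple of $\langle B,E\rangle/X$ and vanishes on the background. By~(\ref{ydef}), its first-order dipole part is proportional to $y/(\lambda r^4)$. This diverges logarithmically at the Cauchy horizon for $\mu=3$, and has a pole inside the trapped region for $\mu>3$.

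\section{Conclusion}\label{sec-conc}

We have shown that the failure of the Newman-Janis construction for regular black holes cannot be repaired by a better ansatz with a regular center. When $\mathscr L_{\mathcal F}$ is bounded, a regular interior with field singularities only on the axis has exactly zero angular momentum, and a stationary exterior with $\mathscr L_{\mathcal F}>0$ is then static. Singular rings can carry angular momentum only according to (\ref{main}) and (\ref{size}).

Whatever the core, a sufficiently massive black hole of the generic family cannot be set in slow rotation and stay smooth down to its Cauchy horizon. For the Bardeen, Hayward and Maxwellian black holes the same holds for all but a discrete set of nonextremal masses.

The exterior behaves much better. By~(\ref{ext}), at first order in the spin the Komar integral of the metric of~\cite{TSA} differs from the true one by a fraction $O((q/r_+)^\nu)$ of $J$ everywhere outside the event horizon. This supports the approximate use of that metric proposed in~\cite{Note}, for small $q/M$ and slow rotation.

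Our results do not exclude solutions with ring or disk sources that are not smoothly connected to the static ones, interiors that are not balls, or theories of both invariants that violate~(\ref{GL2}). We have not computed $\beta_*$, nor decided whether exceptional masses occur in Theorem~2. A rotating regular black hole in nonlinear electrodynamics must lie outside the hypotheses of both theorems, and these cases indicate where to look for one.

\end{document}
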